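\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}

\begin{document}
\title{A Short Proof of the Supermartingale Decomposition Theorem under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Peng and Song that every $\E^g$-supermartingale in $S_G^\beta(0,T)$, $\beta>2$, has a unique decomposition of Doob-Meyer type. In place of penalization, we paste together, along a partition of the time interval, the $G$-BSDE solutions that appear in the definition of a supermartingale. One application of Doob's inequality and one of It\^{o}'s formula show that these approximations converge. The argument extends to all $\beta>1$.
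\end{abstract}

\textbf{Key words}: $G$-expectation, $G$-BSDE, $\E^{g}$-supermartingale, Doob-Meyer decomposition

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

A supermartingale of class (D) is a martingale minus a predictable increasing process. This goes back to Doob \cite{D} in discrete time and to Meyer \cite{M62,M63} in continuous time. Peng \cite{P99} found a nonlinear counterpart, in which the conditional expectation is replaced by the solution operator of a backward stochastic differential equation (BSDE). Bouchard, Possama\"{\i} and Tan \cite{BPT} extended it to general filtrations and to processes that are not right-continuous. All these results concern a single probability measure.

Under volatility uncertainty, that measure is replaced by a non-dominated family $\mathcal{P}$, whose upper expectation is the $G$-expectation $\E$. Hu, Ji, Peng and Song \cite{HJPS} solved BSDEs driven by $G$-Brownian motion ($G$-BSDEs), and the solutions define nonlinear operators $\E^g_{s,t}$. Li, Peng and Song \cite{LPS} then proved that a process $Y\in S_G^\beta(0,T)$, $\beta>2$, with $\E^g_{s,t}[Y_t]\le Y_s$ for $s\le t$ has the form
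\[
Y_t=Y_0-\int_0^t g(s,Y_s,Z_s)ds+\int_0^t Z_sdB_s-A_t,
\]
where $Z\in M_G^2(0,T)$ and $A$ is continuous and nondecreasing. The delicate point is that $Z$ must be a limit of step processes uniformly over $\mathcal{P}$. A separate decomposition under each $P\in\mathcal{P}$ does not give this, and bounded sets of $M_G^2(0,T)$ need not be relatively weakly compact. An earlier statement for $g=0$, with an integrand only asserted to be adapted, appears in \cite{C}.

The purpose of this note is to simplify the proof in \cite{LPS}, which is the only proof of this theorem that we know. It approximates $Y$ by solutions $y^n$ of penalized $G$-BSDEs, and has two main steps. The first is the inequality $y^n\le Y$. It rests on a representation of $G$-BSDEs through classical BSDEs \cite{STZ}, on optional sampling for $g$-supermartingales \cite{CP}, and on the penalization lemma of \cite{P99}. The second is the uniform convergence of $y^n$. It uses the comparison theorem of \cite{HJPS1}, a priori estimates, and Song's maximal inequality for conditional $G$-expectations \cite{S11}.

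We choose a different approximation. With $t_i=iT/n$, put
\[
y^n_t=\E^g_{t,t_i}[Y_{t_i}],\qquad t_{i-1}\le t<t_i .
\]
Now $y^n\le Y$ is just the hypothesis. For the same reason $y^n$ can only jump downwards, so it already has a decomposition of the required form, with an integrand $z^n\in M_G^2(0,T)$ and an increasing part that may jump. Under each $P\in\mathcal{P}$, the gap $Y-y^n$ lies between $0$ and a small $P$-martingale, so the classical Doob inequality controls it. It\^{o}'s formula then controls $z^n-z^m$. These two estimates also force the sequence to be bounded, so no separate a priori estimate is needed. We invoke none of the results listed in the previous paragraph. Besides the basic properties of $\E$ and classical stochastic calculus, we use only the solvability of $G$-BSDEs, which is already needed to define $\E^g$.

Several ideas are borrowed. Time discretization is a classical route to the linear Doob-Meyer theorem; see Rao \cite{R} and Beiglb\"{o}ck, Schachermayer and Veliyev \cite{BSV}. Closest in spirit is Bass \cite{Bass}, who proves $L^2$ convergence of the discrete decompositions with nothing beyond Doob's inequality. The principle that uniform convergence, together with a bound on the finite variation parts, gives convergence of the martingale parts is that of Barlow and Protter \cite{BP}. Estimates of this kind are used under $G$-expectation in \cite{S11,LPS}. From \cite{LPS} we also keep the uniform continuity of processes in $S_G^p(0,T)$, which we prove again. Recently Song \cite{S26} has considered discrete-time approximations for a different question, the splitting of a finite variation process into a predictable part and a $G$-martingale. We do not address that question.

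Section 2 fixes the notation and states the results we quote. Section 3 contains the theorem and its proof. Section 4 treats $\beta>1$ and equations with a $d\langle B\rangle$ term.

\section{Preliminaries}

\subsection{$G$-expectation and the spaces of processes}

We refer to \cite{DHP,P19} for the basic facts recalled here. Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb{R})$, and let $G(a)=\frac12(\bar\sigma^2a^+-\underline\sigma^2a^-)$ with $0<\underline\sigma\le\bar\sigma$. Let $\mathcal{P}$ be the weak closure of the set of laws of $\int_0^\cdot h_sdW_s$, where $W$ is a Brownian motion and $h$ is adapted with values in $[\underline\sigma,\bar\sigma]$. The $G$-expectation is given by
\[
\E[\xi]=\sup_{P\in\mathcal{P}}E_P[\xi],
\]
and we use this formula for all nonnegative Borel $\xi$ as well. A property holds quasi-surely (q.s.) if it holds $P$-a.s. for every $P\in\mathcal{P}$. For $p\ge1$, set
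\[
\|\xi\|_p=\E[|\xi|^p]^{1/p},\qquad
\|\eta\|_{S^p}=\Big\|\sup_{t\le T}|\eta_t|\Big\|_p,\qquad
\|\eta\|_{H^p}=\Big\|\Big(\int_0^T|\eta_s|^2ds\Big)^{1/2}\Big\|_p .
\]
Let $L_{ip}(\Omega_t)$ consist of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. We use the following Banach spaces.
\begin{itemize}
\item $L_G^p(\Omega_t)$ is the completion of $L_{ip}(\Omega_t)$ under $\|\cdot\|_p$.
\item $H_G^p(0,T)$ and $M_G^p(0,T)$ are the completions of the step processes $\sum_j\xi_j\mathbf{1}_{[s_j,s_{j+1})}$, $\xi_j\in L_{ip}(\Omega_{s_j})$, under $\|\eta\|_{H^p}$ and $\E[\int_0^T|\eta_s|^pds]^{1/p}$ respectively. Thus $H_G^2(0,T)=M_G^2(0,T)$.
\item $S_G^p(0,T)$ is the completion under $\|\cdot\|_{S^p}$ of the processes $\varphi(t,B_{s_1\wedge t},\dots,B_{s_k\wedge t})$ with $\varphi$ bounded and Lipschitz. Its elements $Y$ have q.s. continuous paths, and $Y_t\in L_G^p(\Omega_t)$.
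\end{itemize}

For $P\in\mathcal{P}$, let $(\mathcal{F}^P_t)$ be the usual augmentation of the filtration of $B$. Then $B$ is a continuous $P$-martingale with
\begin{equation}\label{qv}
\underline\sigma^2dt\le d\langle B\rangle_t\le\bar\sigma^2dt,
\end{equation}
and the $G$-It\^{o} integral of $\eta\in H_G^p(0,T)$ agrees $P$-a.s. with the classical one. We may therefore apply It\^{o}'s formula, Doob's inequality and the Burkholder-Davis-Gundy (BDG) inequality under each $P$, and then take the supremum over $P$.

For a process $Y$, write
\[
w_n(Y)=\sup\{|Y_t-Y_s|:\ s,t\in[0,T],\ |t-s|\le T/n\}.
\]
The next fact is Lemma 3.7 of \cite{LPS}. We include its proof.

\begin{lemma}\label{mod}
If $Y\in S_G^p(0,T)$, then $\|w_n(Y)\|_p\to0$.
\end{lemma}

\begin{proof}
Let $t_i=iT/n$ and $k=p+2$. By the BDG inequality and \eqref{qv},
\[
\E[w_n(B)^k]\le 3^k\sum_{i=1}^n\E\Big[\sup_{t_{i-1}\le t\le t_i}|B_t-B_{t_{i-1}}|^k\Big]\le Cn^{1-k/2}\to0 .
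\]
If $Y'$ is one of the processes that generate $S_G^p(0,T)$, then $w_n(Y')\le c\,(T/n+w_n(B))$ for a constant $c$ depending on $Y'$. Hence $\limsup_n\|w_n(Y)\|_p\le2\|Y-Y'\|_{S^p}$, which can be made arbitrarily small.
\end{proof}

\subsection{Solvability of $G$-BSDEs}

Let $\beta>1$, and let $g,f:[0,T]\times\Omega_T\times\mathbb{R}^2\to\mathbb{R}$ satisfy the following conditions.
\begin{description}
\item[(H1)] $g(\cdot,\cdot,y,z)$ and $f(\cdot,\cdot,y,z)$ belong to $M_G^\beta(0,T)$ for all $y,z$.
\item[(H2)] $g$ and $f$ are Lipschitz in $(y,z)$ with a constant $L$ independent of $(t,\omega)$.
\end{description}

\begin{theorem}[\cite{HJPS}]\label{bsde}
Assume (H1) and (H2). Let $t\le T$ and $\xi\in L_G^\beta(\Omega_t)$. There is a unique triple $(y,z,K)$ satisfying
\begin{equation}\label{eq}
y_s=\xi+\int_s^tg(u,y_u,z_u)du+\int_s^tf(u,y_u,z_u)d\langle B\rangle_u-\int_s^tz_udB_u-(K_t-K_s),\quad s\le t,
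\end{equation}
such that, for all $1<p<\beta$, we have $y\in S_G^p(0,t)$, $z\in H_G^p(0,t)$, and $K$ is a nonincreasing $G$-martingale with $K_0=0$ and $K_s\in L_G^p(\Omega_s)$ for $s\le t$.
\end{theorem}

By \eqref{eq}, $K$ is continuous. One defines $\E^{g,f}_{s,t}[\xi]:=y_s$, and writes $\E^g_{s,t}$ when $f=0$. The $G$-martingale property of $K$ plays no further role below.

\section{$\E^g$-supermartingales and their decomposition}

In this section $f=0$ and $\beta>2$.

\begin{definition}
A process $Y$ with $Y_t\in L_G^\beta(\Omega_t)$ for all $t$ is an $\E^g$-supermartingale if $\E^g_{s,t}[Y_t]\le Y_s$ q.s. whenever $0\le s\le t\le T$.
\end{definition}

The following is Theorem 3.3 of \cite{LPS}.

\begin{theorem}\label{main}
Let $g$ satisfy (H1) and (H2) with $\beta>2$, and let $Y\in S_G^\beta(0,T)$ be an $\E^g$-supermartingale. There is a unique pair $(Z,A)$, with $Z\in M_G^2(0,T)$ and $A$ continuous and nondecreasing, $A_0=0$, $A_T\in L_G^2(\Omega_T)$, such that
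\begin{equation}\label{dec}
Y_t=Y_0-\int_0^tg(s,Y_s,Z_s)ds+\int_0^tZ_sdB_s-A_t,\qquad 0\le t\le T,\quad\text{q.s.}
\end{equation}
\end{theorem}

The proof consists of a construction and two estimates. The letter $C$ denotes constants that depend only on $T$, $L$, $\underline\sigma$, $\bar\sigma$ and $\|g(\cdot,0,0)\|_{H^2}$.

Fix $n\ge1$ and let $t_i=iT/n$. For $1\le i\le n$, let $(y^{n,i},z^{n,i},K^{n,i})$ solve \eqref{eq} on $[0,t_i]$ with terminal value $Y_{t_i}$. Set
\[
(y^n_t,z^n_t)=(y^{n,i}_t,z^{n,i}_t)\quad\text{for }t\in[t_{i-1},t_i),\qquad y^n_T=Y_T .
\]
Write $g^n_t=g(t,y^n_t,z^n_t)$, and define $A^n$ by
\begin{equation}\label{decn}
y^n_t=y^n_0-\int_0^tg^n_sds+\int_0^tz^n_sdB_s-A^n_t .
\end{equation}
The processes $y^n$ and $A^n$ are right-continuous with left limits, and $A^n_0=0$. Theorem \ref{bsde} with $p=2$ shows that $z^n=\sum_iz^{n,i}\mathbf{1}_{[t_{i-1},t_i)}\in M_G^2(0,T)$ and that
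\[
r_n:=1+\|y^n\|_{S^2}+\|z^n\|_{H^2}<\infty .
\]
We do not yet claim that $(r_n)$ is bounded. Put $\Gamma_n=(\int_0^T|g^n_s|^2ds)^{1/2}$. By (H2) and \eqref{decn},
\begin{equation}\label{size}
\|\Gamma_n\|_2\le Cr_n,\qquad
\|A^n_T\|_2\le2\|y^n\|_{S^2}+\sqrt T\|\Gamma_n\|_2+\bar\sigma\|z^n\|_{H^2}\le Cr_n .
\end{equation}

\begin{lemma}\label{super}
Quasi-surely, $y^n\le Y$ on $[0,T]$ and $A^n$ is nondecreasing. Moreover, $A^n_T\in L_G^2(\Omega_T)$.
\end{lemma}

\begin{proof}
For $t\in[t_{i-1},t_i)$ we have $y^n_t=\E^g_{t,t_i}[Y_{t_i}]\le Y_t$ q.s. By right-continuity, this holds q.s. for all $t$ at once. On $[t_{i-1},t_i)$, equation \eqref{eq} gives $A^n_t-A^n_{t_{i-1}}=K^{n,i}_{t_{i-1}}-K^{n,i}_t$, which is nondecreasing in $t$. Since $y^n_{t_i-}=Y_{t_i}$, the jump of $A^n$ at $t_i$ is $Y_{t_i}-y^n_{t_i}\ge0$. Finally,
\[
A^n_T=\sum_{i=1}^n\big(K^{n,i}_{t_{i-1}}-K^{n,i}_{t_i}+Y_{t_i}-y^n_{t_i}\big)
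\]
is a finite sum of elements of $L_G^2(\Omega_T)$.
\end{proof}

\begin{lemma}\label{doob}
There are numbers $\varepsilon_n\to0$ such that $\|Y-y^n\|_{S^2}\le\varepsilon_nr_n$.
\end{lemma}

\begin{proof}
Let $\xi_n=w_n(Y)+(T/n)^{1/2}\Gamma_n$. For $t\in[t_{i-1},t_i)$, equation \eqref{eq} and the monotonicity of $K^{n,i}$ give
\[
0\le Y_t-y^n_t\le Y_t-Y_{t_i}-\int_t^{t_i}g^n_sds+\int_t^{t_i}z^n_sdB_s\le\xi_n+\int_t^{t_i}z^n_sdB_s .
\]
Fix $P\in\mathcal{P}$ and condition on $\mathcal{F}^P_t$. The stochastic integral disappears, so
\[
0\le Y_t-y^n_t\le E_P[\xi_n\,|\,\mathcal{F}^P_t],\qquad P\text{-a.s.}
\]
With a right-continuous version of the martingale on the right, this holds for all $t\in[0,T]$ at once. Doob's inequality yields $E_P[\sup_t|Y_t-y^n_t|^2]\le4E_P[\xi_n^2]$. Taking the supremum over $P$, and using \eqref{size} and $r_n\ge1$, we obtain
\[
\|Y-y^n\|_{S^2}\le2\|\xi_n\|_2\le\big(2\|w_n(Y)\|_2+Cn^{-1/2}\big)r_n .
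\]
The factor in parentheses tends to $0$ by Lemma \ref{mod}.
\end{proof}

\begin{lemma}\label{ito}
For all $n,m$, we have $\|z^n-z^m\|_{H^2}^2\le C\|y^n-y^m\|_{S^2}(r_n+r_m)$.
\end{lemma}

\begin{proof}
Put $X=y^n-y^m$, $X^*=\sup_t|X_t|$ and $\zeta=z^n-z^m$. By \eqref{decn}, $dX=\zeta dB-dV$, where $V=A^n-A^m+\int_0^\cdot(g^n_s-g^m_s)ds$. Since $A^n$ and $A^m$ are nondecreasing, the total variation $|V|_T$ is at most $A^n_T+A^m_T+\sqrt T(\Gamma_n+\Gamma_m)$. Hence $\big\||V|_T\big\|_2\le C(r_n+r_m)$ by \eqref{size}.

Fix $P\in\mathcal{P}$. As $X_T=0$, It\^{o}'s formula reads
\[
0=X_0^2+2\int_0^TX_{s-}dX_s+\int_0^T\zeta_s^2d\langle B\rangle_s+\sum_{0<s\le T}(\Delta X_s)^2 .
\]
Dropping the first and the last term on the right, which are nonnegative, we get
\begin{equation}\label{energy}
\underline\sigma^2\int_0^T\zeta_s^2ds\le2X^*|V|_T-2\int_0^TX_{s-}\zeta_sdB_s .
\end{equation}
The stochastic integral has mean zero by the BDG inequality, because $X^*(\int_0^T\zeta_s^2ds)^{1/2}$ is $P$-integrable. Take expectations, apply the Cauchy-Schwarz inequality, and take the supremum over $P$.
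\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{doob} gives $\|y^n-y^m\|_{S^2}\le(\varepsilon_n+\varepsilon_m)(r_n+r_m)$. Together with Lemma \ref{ito}, this shows that
\begin{equation}\label{cauchy}
\|y^n-y^m\|_{S^2}+\|z^n-z^m\|_{H^2}\le\delta_{n,m}(r_n+r_m),\qquad\text{where }\lim_{n,m\to\infty}\delta_{n,m}=0 .
\end{equation}
Choose $m$ such that $\delta_{n,m}\le\frac12$ for all $n\ge m$. The left side of \eqref{cauchy} is at least $r_n-r_m$, so $r_n\le3r_m$ for $n\ge m$. Thus $(r_n)$ is bounded. Consequently $\|Y-y^n\|_{S^2}\to0$ by Lemma \ref{doob}, and by \eqref{cauchy} the sequence $(z^n)$ converges in $M_G^2(0,T)$ to some $Z$.

Define $A$ by \eqref{dec}. It is continuous and $A_0=0$. Subtracting \eqref{decn} from \eqref{dec}, and using (H2) and Doob's inequality, we find
\[
\|A-A^n\|_{S^2}\le C\big(\|Y-y^n\|_{S^2}+\|Z-z^n\|_{H^2}\big)\to0 .
\]
By Lemma \ref{super}, $A_T$ is therefore a limit of elements of $L_G^2(\Omega_T)$, and belongs to that space. Under each $P\in\mathcal{P}$, a subsequence of $(A^n)$ converges to $A$ uniformly a.s., so $A$ is nondecreasing q.s.

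If $(Z',A')$ is a second such pair, then under each $P\in\mathcal{P}$ the continuous martingale $\int_0^\cdot(Z_s-Z'_s)dB_s$ has finite variation, and hence vanishes. By \eqref{qv}, $\|Z-Z'\|_{H^2}=0$. Then \eqref{dec} gives $A=A'$ q.s.
\end{proof}

\begin{remark}
The proof also gives a rate. Letting $m\to\infty$ in Lemma \ref{ito}, we see that
\[
\|Y-y^n\|_{S^2}+\|Z-z^n\|_{H^2}^2=O\big(\|w_n(Y)\|_2+n^{-1/2}\big).
\]
\end{remark}

\section{$\E^{g,f}$-supermartingales with weaker integrability}

Define $\E^{g,f}$-supermartingales as in Section 3, with $\E^{g,f}_{s,t}$ in place of $\E^g_{s,t}$ and any $\beta>1$. The case $\beta>2$, $p=2$ of the next theorem is stated at the end of Section 3 of \cite{LPS}.

\begin{theorem}\label{general}
Let $g,f$ satisfy (H1) and (H2), let $1<p<\beta$, and let $Y\in S_G^\beta(0,T)$ be an $\E^{g,f}$-supermartingale. There is a unique pair $(Z,A)$, with $Z\in H_G^p(0,T)$ and $A$ continuous and nondecreasing, $A_0=0$, $A_T\in L_G^p(\Omega_T)$, such that
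\[
Y_t=Y_0-\int_0^tg(s,Y_s,Z_s)ds-\int_0^tf(s,Y_s,Z_s)d\langle B\rangle_s+\int_0^tZ_sdB_s-A_t,\qquad 0\le t\le T,\quad\text{q.s.}
\]
\end{theorem}

\begin{proof}
Constants may now also depend on $p$ and on the $M_G^p$ norms of $g(\cdot,0,0)$ and $f(\cdot,0,0)$. Construct $(y^n,z^n)$ as before, applying Theorem \ref{bsde} to the pair $(g,f)$. Let $a_s=d\langle B\rangle_s/ds\in[\underline\sigma^2,\bar\sigma^2]$ and $q=\min(p,2)$. Put
\[
g^n_s=g(s,y^n_s,z^n_s)+a_sf(s,y^n_s,z^n_s),\qquad
\Gamma_n=\Big(\int_0^T|g^n_s|^qds\Big)^{1/q},\qquad
r_n=1+\|y^n\|_{S^p}+\|z^n\|_{H^p},
\]
and define $A^n$ by \eqref{decn}. Since $q\le p$ and $q\le2$, H\"{o}lder's inequality and (H2) give $\|\Gamma_n\|_p\le Cr_n$. The BDG inequality then gives $\|A^n_T\|_p\le Cr_n$. Lemma \ref{super} holds with $L_G^p$ in place of $L_G^2$, by the same proof.

In the proof of Lemma \ref{doob}, take $\xi_n=w_n(Y)+(T/n)^{1-1/q}\Gamma_n$ and use Doob's $L^p$ inequality. This gives $\|Y-y^n\|_{S^p}\le\varepsilon_nr_n$ with $\varepsilon_n\to0$.

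In the proof of Lemma \ref{ito}, we now have $\big\||V|_T\big\|_p\le C(r_n+r_m)$, and \eqref{energy} is unchanged. Raise it to the power $p/2$. The BDG inequality for continuous local martingales with exponent $p/2$, followed by the Cauchy-Schwarz inequality, yields
\[
E_P\Big[\Big(\int_0^T\zeta_s^2ds\Big)^{p/2}\Big]
\le CE_P\Big[(X^*)^{p/2}\Big(|V|_T^{p/2}+\Big(\int_0^T\zeta_s^2ds\Big)^{p/4}\Big)\Big]
\le C\|X\|_{S^p}^{p/2}(r_n+r_m)^{p/2},
\]
where we used $\|\zeta\|_{H^p}\le r_n+r_m$. Hence $\|z^n-z^m\|_{H^p}^2\le C\|y^n-y^m\|_{S^p}(r_n+r_m)$.

We thus have \eqref{cauchy} for the norms $\|\cdot\|_{S^p}$ and $\|\cdot\|_{H^p}$. The rest of the proof of Theorem \ref{main} applies in these norms, with the BDG inequality used to bound $\|A-A^n\|_{S^p}$.
\end{proof}

\begin{remark}
The dimension of $B$ plays no role. For a non-degenerate $d$-dimensional $G$-Brownian motion, \eqref{qv} holds as an inequality between symmetric matrices, Theorem \ref{bsde} remains valid (see \cite{HJPS,HJPS1}), and the proofs change only in notation.
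\end{remark}

\textbf{Conclusion}
The decomposition of an $\E^g$-supermartingale is the limit of the decompositions obtained by solving its defining $G$-BSDEs along a partition. Both estimates in the proof are classical inequalities whose constants do not depend on $P\in\mathcal{P}$. They use that the $G$-martingale $K$ and the jumps of $y^n$ have the same sign, so the argument does not apply to $\E^g$-submartingales.

\end{document}
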